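\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theoremx}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ig}{\mathrm{Ig}}

\begin{document}

\title[Torsion sections and the Hasse invariant]
{Torsion sections of elliptic K3 surfaces and the Hasse invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ito and Liedtke characterized the supersingular surfaces among the
elliptic K3 surfaces with a section of order $p^n\geq3$ in
characteristic $p$.
We give a short proof of their theorem by locating the two zeros of a
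$(p-1)$-st root of the Hasse invariant.
\end{abstract}

\maketitle

\section*{Introduction}

In positive characteristic a K3 surface may be unirational.
If it is, then its Picard number $\rho$ equals $22$ \cite{Shioda},
and this forces the height $h$ of its formal Brauer group to be
infinite \cite{Artin}.
These two properties are known as supersingularity in the sense of
Shioda and of Artin, respectively, and each is conjectured to imply
unirationality.

For elliptic K3 surfaces with a section of order $p^n\geq3$,
Ito and Liedtke \cite{IL} proved these conjectures in a very precise form:

\begin{Theoremx}[Ito--Liedtke]
Over an algebraically closed field of characteristic $p$, consider an
elliptic K3 surface $X\to\PP^1$ with a section of order $p^n\geq3$.
Each of the following conditions implies the others:
\begin{enumerate}
\item $X\to\PP^1$ is the Frobenius pullback of a rational elliptic surface;
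\item $X$ is unirational;
\item $X$ is supersingular (in either sense);
\item exactly one fiber is additive.
\end{enumerate}
If they fail, then exactly two fibers are additive and $X$ is ordinary,
that is, $h=1$.
\end{Theoremx}

Their proof begins by bounding $p^n$ by means of the Igusa curves.
It controls the additive fibers using the N\'eron models over these
curves \cite{LS}, the theory of wild automorphisms of K3 surfaces
\cite{DK}, and the height pairing.
The condition $h=1$ is worked out one prime at a time, and the rational
surface is recognized from Euler numbers and Swan conductors.
For $p=2$ the theorem is read off from a classification of all such surfaces.

The proof given here needs none of these steps.
It is well known that the torsion section makes the Hasse invariant
a $(p-1)$-st power $a^{p-1}$.
On a K3 surface $a$ is a binary quadratic form, and we show:
\begin{itemize}
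\item[-] The zeros of $a$ are the places of additive reduction,
because at a smooth fiber the order of $a$ is divisible by $p^n>2$.
\item[-] If the zeros are distinct, we may take $a=t$.
Then Frobenius fixes an explicit generator of $H^2(X,\OO_X)$.
\item[-] If they coincide, we may take $a=1$.
Then $X$ has a Weierstra\ss\ equation whose coefficients are $p$-th powers
of polynomials of small degree, and these define the rational surface.
\end{itemize}
Only the last step distinguishes between $p\geq5$, $p=3$ and $p=2$.
Besides textbook material on elliptic curves and surfaces,
we use three general facts on $\rho$ and $h$, stated in
Section \ref{sec:brauer}.

Let us say which ideas come from earlier work.
The root $a$ is classical, see \cite[Chapter 12]{KM}.
Its zeros are already counted for $p\leq5$ in the proof of
\cite[Theorem 3.5]{IL}, and for $p=2$ their relation to $h$ is due to
Artin \cite{Artin}.
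That the Hasse invariant governs Frobenius on $H^2(X,\OO_X)$ is also known,
see for instance \cite[Remark 4.8]{Jang}.
Our contribution is that the divisibility in Proposition \ref{additive} and
the degree estimates in Proposition \ref{rational} suffice to complete
the proof.
We also mention Zou's recent preprint \cite{Zou}, which uses twistor
families to prove that supersingular K3 surfaces of Artin invariant at
most $9$ are unirational.
That result concerns (3) $\Rightarrow$ (2) in much greater generality.
It does not give (1) or (4), and we do not use it.

Sections \ref{sec:hasse}, \ref{sec:brauer} and \ref{sec:pullback}
carry out the three steps above, and the theorem is proved as
Theorem \ref{main}.
What follows it is not needed for the proof.
There we recover the further equivalent conditions of
\cite[Theorems 3.9, 3.12 and 7.6]{IL} and, in Section \ref{sec:igusa},
the bound $p^n\leq8$.
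We do not revisit the Artin invariants and Mordell--Weil groups computed in
\cite{IL}, nor the case $p^n=2$.

\section{The Hasse invariant}
\label{sec:hasse}

In this section we fix notation and identify the additive fibers with the
zeros of a quadratic form.
Throughout, $k$ is algebraically closed of characteristic $p$, and
$X\to\PP^1$ is an elliptic K3 surface over $k$ with a zero section.
We write $E$ for its generic fiber over $K=k(t)$, and we are given a point
$P\in E(K)$ of exact order $q=p^n\geq3$.

We first recall some facts on a relatively minimal elliptic surface
$S\to\PP^1$ with a section, see \cite{SS}.
The number $d=\chi(\OO_S)$ is the least integer for which the generic fiber
has an equation
\begin{equation}
\label{weierstrass}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,
\qquad a_i\in k[t],\quad \deg a_i\leq di .
\end{equation}
Such an equation is minimal at all finite places, and the one with
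coefficients $t^{-di}a_i$ is minimal at $\infty$.
If there is a singular fiber, then $d\geq1$ and $p_g(S)=d-1$.
The surface is rational if and only if $d=1$, and K3 if and only if $d=2$.

For an elliptic curve $D$ over $K$, the curve $D^{(p^i)}$ is obtained by
raising the coefficients of an equation to the power $p^i$.
We call $X$ the {\em Frobenius pullback} of the elliptic surface with generic
fiber $D$ if $E\cong D^{(p)}$.
(Using the $k$-linear map $t\mapsto t^p$ instead only conjugates that
surface by an automorphism of $k$.)

Next, let $C$ be a Weierstra\ss\ cubic over an $\FF_p$-algebra.
The module $H^1(C,\OO_C)$ is free on the class $\xi$ dual to the invariant
differential.
The {\em Hasse invariant} $A$ of the equation is defined by
$$
F(\xi)=A\,\xi,
$$
where $F$ is the $p$-linear map induced by the absolute Frobenius.
It has the following standard properties, see \cite[Section 12.4]{KM}.
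\begin{itemize}
\item[-] $A$ is a polynomial over $\FF_p$ in the $a_i$, homogeneous of
weight $p-1$ if $a_i$ has weight $i$.
It equals $a_1$ for $p=2$ and $a_1^2+a_2$ for $p=3$.
\item[-] A substitution $x=u^2x'+r$, $y=u^3y'+u^2sx'+w$ gives
$\xi'=u^{-1}\xi$ and $A'=u^{1-p}A$.
\item[-] Over $k$, we have $A=0$ if and only if $C$ is cuspidal or a
supersingular elliptic curve.
\end{itemize}

Now choose an equation \eqref{weierstrass} for $X$, with $d=2$, and let $A$
be its Hasse invariant.
The following lemma is well known, compare \cite[Section 3]{LS}.

\begin{Lemma}
\label{root}
For $1\leq i\leq n$ put $E_i=E/\langle p^{n-i}P\rangle$.
\begin{enumerate}
\item We have $E\cong E_i^{(p^i)}$.
\item We have $A=a^{p-1}$ for some nonzero $a\in k[t]$ of degree at most $2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The isogeny $E\to E_i$ is separable of degree $p^i$, and multiplication
by $p^i$ has separable degree at most $p^i$.
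So the dual isogeny $E_i\to E$ is purely inseparable of degree $p^i$.
Its kernel is the unique subscheme of length $p^i$ supported at the origin,
which is also the kernel of the Frobenius $E_i\to E_i^{(p^i)}$.

(2) Pulling back $E\to E_1$ along the Frobenius of $K$, we obtain a
geometrically connected $\ZZ/p\ZZ$-torsor $E^{(p)}\to E_1^{(p)}\cong E$.
The Artin--Schreier sequence attaches to it a class $e\in H^1(E,\OO_E)$
with $F(e)=e$, and $e\neq0$ because the torsor stays nontrivial over
$\overline K$.
Write $\xi=ae$ with $a\in K^\times$.
Then $F(\xi)=a^pe=a^{p-1}\xi$, so $A=a^{p-1}$.
As $A$ is a polynomial of degree at most $2(p-1)$, the claim follows.
\end{proof}

We regard $a$ as a section of $\OO_{\PP^1}(2)$, given near $\infty$ by
$t^{-2}a$.
Thus, at every place, $a^{p-1}$ is the Hasse invariant of a minimal equation.

\begin{Proposition}
\label{additive}
The additive fibers of $X$ are exactly the fibers over the zeros of $a$.
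In particular, their number is one or two.
\end{Proposition}

\begin{proof}
The section $a$ vanishes exactly where the fiber is additive or is smooth and
supersingular.
So we have to show that $v(a)=0$ at every place $v$ of good reduction.

Being isogenous to $E$, the curve $E_n$ has good reduction at $v$
\cite[Corollary VII.7.2]{Silverman}.
Choose a $v$-integral equation for $E_n$ with unit discriminant,
and let $B$ be its Hasse invariant.
Raise its coefficients to the $q$-th power.
By Lemma \ref{root} this gives an equation for $E$.
It has unit discriminant, so it is minimal at $v$, and its Hasse invariant
is $B^q$.
Hence
$$
(p-1)\,v(a)=q\,v(B),
$$
and $q$ divides $v(a)$.
Since $0\leq v(a)\leq2<q$, we get $v(a)=0$.
\end{proof}

\section{The formal Brauer group}
\label{sec:brauer}

In this section we treat the case of two additive fibers.
Let us state the three facts we need about the Picard number $\rho$ of a
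K3 surface $S$ and the height $h$ of its formal Brauer group:
\begin{itemize}
\item[(a)] If $S$ is unirational, then $\rho=22$ \cite{Shioda}.
\item[(b)] If $\rho=22$, then $h=\infty$ \cite[Theorem 0.1]{Artin}.
\item[(c)] We have $h=1$ if and only if $F$ is nonzero on $H^2(S,\OO_S)$
\cite[Theorem 5.1]{GK}.
\end{itemize}

\begin{Proposition}
\label{ordinary}
If $X$ has two additive fibers, then $h=1$.
\end{Proposition}

\begin{proof}
Choose $t$ so that these fibers lie over $0$ and $\infty$.
By Proposition \ref{additive}, $a$ is a constant multiple of $t$.
After rescaling $x$ and $y$ by constants we have $A=t^{p-1}$.

The Weierstra\ss\ model $W$ of $X$ has only rational double points, so
$H^2(X,\OO_X)=H^2(W,\OO_W)$.
Cover $W$ by the open sets $t\neq\infty$ and $t\neq0$.
These are Weierstra\ss\ cubics over $k[t]$ and $k[t^{-1}]$, glued by the
rescaling with $u=t^2$.
Their structure sheaves have $H^2=0$, and $H^1$ is free on $\xi$ and on
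$t^{-2}\xi$, respectively.
The Mayer--Vietoris sequence, which is compatible with $F$, gives
$$
H^2(X,\OO_X)\,=\,
\frac{k[t,t^{-1}]\,\xi}{k[t]\,\xi+k[t^{-1}]\,t^{-2}\xi}
\,=\,k\cdot t^{-1}\xi .
$$
Since $F(t^{-1}\xi)=t^{-p}A\,\xi=t^{-1}\xi$, fact (c) shows that $h=1$.
\end{proof}

\section{Frobenius pullbacks and unirationality}
\label{sec:pullback}

We turn to the case of one additive fiber, where we write down the rational
surface, and then deduce the theorem.

\begin{Proposition}
\label{rational}
If $X$ has only one additive fiber, then it is the Frobenius pullback of a
rational elliptic surface.
\end{Proposition}

\begin{proof}
Choose $t$ so that this fiber lies over $\infty$.
By Proposition \ref{additive}, $a$ is a nonzero constant, and after rescaling
we have $A=1$.
This condition and the bounds $\deg a_i\leq2i$ are preserved by substitutions
$x\mapsto x+r$, $y\mapsto y+sx+w$ in which $s,r,w$ are polynomials of degrees
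at most $2,4,6$.

It suffices to find an equation for $E$ with coefficients $g_i^p$, where
$g_i\in k[t]$ and $\deg g_i\leq i$.
Indeed, $X$ is then the Frobenius pullback of the elliptic surface with
coefficients $g_i$.
That surface has $d\leq1$, and it has a singular fiber because $X$ does.
So it is rational.

\smallskip
{\sc Case $p\geq5$.}
We may assume that the equation is $y^2=x^3+a_4x+a_6$.
Let $y^2=x^3+\alpha_4x+\alpha_6$ be an equation for $E_1$, with Hasse
invariant $B$.
Since $E\cong E_1^{(p)}$, there is a $u\in K^\times$ with
$a_i=u^i\alpha_i^p$.
Then $1=A=u^{p-1}B^p$, that is, $u=(uB)^p$.
Hence $a_i=g_i^p$, where $g_i$ is a polynomial of degree at most
$2i/p\leq i$.

\smallskip
{\sc Case $p=3$.}
Completing the square and using $A=1$, we get $y^2=x^3+x^2+a_4x+a_6$.
The substitution $x\mapsto x+a_4$ turns this into
$$
y^2=x^3+x^2+c,\qquad c=a_4^3-a_4^2+a_6 .
$$
Now $-1/c=j(E)=j(E_1)^3$, so $c=g^3$ with $g\in k[t]$, and
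$$
a_6-a_4^2=(g-a_4)^3 .
$$
If $a_4$ had degree $7$ or $8$, the left side would have degree $14$ or $16$,
which is not divisible by $3$.
Therefore $\deg a_4\leq6$, so $\deg c\leq18$ and $\deg g\leq6$.
The required equation is $y^2=x^3+x^2+g^3$.

\smallskip
{\sc Case $p=2$.}
Here $a_1=A=1$, and there is a point $R\in E(K)$ of order $4$.
Put $Q=2R=(x_0,y_0)$.
From $Q=-Q$ we get
$$
x_0=a_3,\qquad y_0^2=a_3^3+a_2a_3^2+a_4a_3+a_6 .
$$
At $\infty$ the coefficient $t^{-2}a_1$ vanishes, so the discriminant of the
fiber is the value of $(t^{-6}a_3)^4$.
This fiber is singular, hence $\deg a_3\leq5$.
If $\deg a_3=5$, then $y_0^2$ would have the odd degree $15$.
So $x_0$ and $y_0$ are polynomials of degrees at most $4$ and $6$,
and we may move $Q$ to $(0,0)$ while keeping the degree bounds.
The equation now reads
$$
y^2+xy=x^3+a_2x^2+a_4x,\qquad \deg a_4\leq8 .
$$
The tangent at $R$ is not vertical and passes through $-2R=Q$, so it is
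$y=sx$ for some $s\in K$.
The substitution $y\mapsto y+sx$ changes only $a_2$, and afterwards this
tangent is $y=0$.
With $g=x(R)$, the right side of the equation is then
$x(x-g)^2=x^3+g^2x$.
In particular $g^2=a_4$, so $g$ is a polynomial of degree at most $4$.
The required equation is $y^2+xy=x^3+g^2x$.
\end{proof}

We can now prove the theorem of the introduction.
Recall that $X$ is a {\em Zariski surface} if there is a purely inseparable
dominant rational map $\PP^2\dashrightarrow X$ of degree $p$.

\begin{Theorem}
\label{main}
For an elliptic K3 surface $X\to\PP^1$ with a section of order $p^n\geq3$ in
characteristic $p$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $X$ is the Frobenius pullback of a rational elliptic surface;
\item[(ii)] $X$ is a Zariski surface;
\item[(iii)] $X$ is unirational;
\item[(iv)] $\rho=22$;
\item[(v)] $h=\infty$;
\item[(vi)] exactly one fiber is additive.
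\end{itemize}
If they fail, then exactly two fibers are additive and $h=1$.
\end{Theorem}

\begin{proof}
If $E\cong D^{(p)}$, then the Frobenius $D\to E$ is purely inseparable of
degree $p$.
This gives (i) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (iii) is trivial.
Facts (a) and (b) give (iii) $\Rightarrow$ (iv) $\Rightarrow$ (v).
If (vi) fails, then there are exactly two additive fibers by
Proposition \ref{additive}, and $h=1$ by Proposition \ref{ordinary}.
This proves (v) $\Rightarrow$ (vi) and the last assertion.
The remaining implication (vi) $\Rightarrow$ (i) is
Proposition \ref{rational}.
\end{proof}

\begin{Remark}
The hypothesis $p^n\geq3$ was used twice: for the inequality $q>2$ in
Proposition \ref{additive}, and for the point $R$ in
Proposition \ref{rational}.
It cannot be dropped, since \cite[Section 5]{IL} contains surfaces with
$p^n=2$, one additive fiber and $h=2$.
\end{Remark}

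The next statement describes the ordinary surfaces further.
It also shows that in (i) one may use any iterate of Frobenius up to the
$n$-th.

\begin{Corollary}
For $1\leq i\leq n$, the surface $X$ is the $i$-fold Frobenius pullback of a
unique relatively minimal elliptic surface $Y_i$.
If $X$ is supersingular, then all $Y_i$ are rational.
Otherwise all $Y_i$ are K3 surfaces, and $p\leq5$.
\end{Corollary}

\begin{proof}
If $E\cong D^{(p^i)}$, then $D$ is ordinary, and the dual $E\to D$ of
Frobenius is separable of degree $p^i$.
So $D\cong E_i$.
Together with Lemma \ref{root}, this proves the first assertion.

The maps $X\dashrightarrow Y_1\dashrightarrow\dots\dashrightarrow Y_n$ are
dominant and separable, so $1\geq p_g(Y_1)\geq\dots\geq p_g(Y_n)$.
As each $Y_i$ has a singular fiber, it is rational or K3.
If $X$ is supersingular, then $Y_1$ is rational, and hence so are all $Y_i$.
Otherwise $X$ is not unirational, and no $Y_i$ is rational because $Y_i$
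dominates $X$.

In the second case we may assume $A=t^{p-1}$.
Suppose that $p\geq7$, and take $a_1=a_2=a_3=0$.
The equation with coefficients $t^{-4}a_4$ and $t^{-6}a_6$ has Hasse
invariant $1$.
So these coefficients are $p$-th powers, as in the first case of
Proposition \ref{rational}.
Being Laurent polynomials with exponents between $-6$ and $6$, they are
constant.
This contradicts the minimality of \eqref{weierstrass} at $t=0$.
\end{proof}

\section{Igusa curves}
\label{sec:igusa}

In this last section we translate condition (vi) into the language of
classifying morphisms used in \cite{IL}.
The following fact is known, see \cite{LS} and \cite[Proposition 2.3]{IL}.
We derive it from the equations found above.

\begin{Lemma}
\label{potential}
A fiber of $X$ is additive if and only if $j(E)$ takes a supersingular value
there.
In particular, $j(E)$ is not constant.
\end{Lemma}

\begin{proof}
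By Proposition \ref{additive}, a fiber that is not additive is
multiplicative or ordinary, so its $j$-value is not supersingular.

For the converse, rescale by $u=a$ to get an equation over $K$ with Hasse
invariant $1$.
The substitutions in the proof of Proposition \ref{rational}, with all degree
conditions ignored, bring it to the form
$$
y^2=x^3+cx+c',\qquad y^2=x^3+x^2+c,\qquad y^2+xy=x^3+cx
$$
for $p\geq5$, $p=3$ and $p=2$, respectively.
Where the coefficients are regular, this equation reduces to a cubic with
Hasse invariant $1$, which is smooth or nodal.
So at an additive place $v$ some coefficient has a pole.
For $p\leq3$ it follows that $j(E)$, which is $-1/c$ or $1/c^2$, takes the
supersingular value $0$.
For $p\geq5$, extend $v$ to a finite extension of $K$ containing an element
$u$ with $\min(v(u^4c),v(u^6c'))=0$.
Then $v(u)>0$.
The equation with coefficients $u^4c$ and $u^6c'$ has Hasse invariant
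$u^{p-1}$ and its reduction is not cuspidal.
So this reduction is a supersingular elliptic curve.

Finally, an additive fiber exists and $E$ is ordinary, so $j(E)$ cannot be
constant.
\end{proof}

Let $\Ig(q)$ be the compactified Igusa curve over $k$.
Its ordinary locus classifies ordinary elliptic curves $D$ together with a
point of order $q$ on $D^{(q)}$.
By \cite{Igusa}, see also \cite[Chapter 12]{KM}, it is irreducible, it has
degree $p^{n-1}(p-1)/2$ over the $j$-line, and it has a single point above
each supersingular $j$-value.
The pair $(E_n,P)$ defines the classifying morphism
$\varphi:\PP^1\to\Ig(q)$.

\begin{Corollary}
We have $q\leq8$, and $\Ig(q)$ has a unique supersingular point.
The conditions of Theorem \ref{main} hold if and only if $\varphi$ is totally
ramified over this point.
\end{Corollary}

\begin{proof}
We have $j(E)=j(E_n)^q=(j\circ\varphi)^q$.
By Lemma \ref{potential} this function is not constant, and by
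\eqref{weierstrass} its degree is at most $24$.
Thus $q\cdot p^{n-1}(p-1)/2\leq24$, which forces $q\leq8$.
For $p\leq7$ there is only one supersingular $j$-value, and hence only one
supersingular point on $\Ig(q)$.
By Lemma \ref{potential}, its preimage under $\varphi$ is the set of places
of additive reduction.
\end{proof}

\end{document}
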